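\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,microtype,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Rational Ramsey exponents with two forbidden colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C55, 05C35, 05C50, 11G25}
\keywords{mixed Ramsey numbers, random algebraic graphs, rational exponents, Frobenius weights, containers}
\begin{abstract}
We show that each rational $\gamma>1$ admits a bipartite graph $H_\gamma$ with
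$$r(H_\gamma,H_\gamma,K_N)=\Theta_\gamma\bigl((N/\log N)^\gamma\bigr).$$
This answers a question of Yang, whose theorem requires three forbidden colours.
With $k$ forbidden colours, the order is $(kN/\log N)^\gamma$ throughout the range $2\le k\le N^{O(1)}$.
The algebraic step shows that generic symmetric polynomial graphs have second eigenvalue of optimal order.
The combinatorial step counts independent sets in $K_{s,s}$-free graphs with this spectral property, at every polynomial density.
\end{abstract}
\maketitle

\section{Introduction}

Write $r_k(H;K_N)$ for the smallest $n$ with the following property: whenever $k$ graphs on the same $n$ vertices are all $H$-free, their union has an independent set of size $N$.
This is the Ramsey number $r(H,\ldots,H,K_N)$ with $k$ forbidden colours.
For fixed $k\ge3$, Alon and R\"odl \cite{AR} established
\begin{equation}\label{eq:target}
r_k(H;K_N)=\Theta\bigl((N/\log N)^\gamma\bigr)
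\end{equation}
when $H=C_{2\ell}$ with $\ell\in\{2,3,5\}$ and $\gamma=\ell/(\ell-1)$, and when $H=K_{s,t}$ with $t>(s-1)!$ and $\gamma=s\ge2$; see also Lenz and Mubayi \cite{LM}.
Yang \cite{Y1} then showed, again for $k\ge3$, that every rational $\gamma>1$ appears in \eqref{eq:target}, with $H$ a power of a balanced rooted graph.
Question~1.2 of \cite{Y1} asks whether such powers also satisfy \eqref{eq:target} for $k=2$.

Two forbidden colours have recently been handled for the classical examples.
Yang \cite{Y2} and, independently, Quintero \cite{Qu} treated $C_4$, $C_6$ and $C_{10}$, and Quintero also treated $K_{s,t}$ with $t>(s-1)!$.
The exponents obtained in this way are $5/4$, $3/2$ and the integers.
We obtain all rational exponents, together with the dependence on the number of colours.

\begin{theorem}\label{thm:main}
Let $\gamma>1$ be rational.
There are a finite bipartite graph $H_\gamma$ and constants $c,C,N_0>0$, depending only on $\gamma$, such that
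$$c\left(\frac{kN}{\log(kN)}\right)^\gamma\le r_k(H_\gamma;K_N)\le C\left(\frac{kN}{\log N}\right)^\gamma\qquad\text{for all }k\ge2\text{ and }N\ge N_0.$$
In particular, $r(H_\gamma,H_\gamma,K_N)=\Theta_\gamma((N/\log N)^\gamma)$.
\end{theorem}

The lower bound holds for large powers of every balanced rooted bipartite graph (Theorem~\ref{thm:general}), so Yang's question has a positive answer in full.

As in the earlier work, we superimpose random relabellings of an $H$-free graph $G$ with $n$ vertices and density about $p=n^{-1/\gamma}$.
Two relabellings suffice if the number $I_N(G)$ of independent $N$-sets satisfies
\begin{equation}\label{eq:goal}
I_N(G)^2<\binom nN\qquad\text{for some }N=O(p^{-1}\log n).
\end{equation}
The estimates of \cite{Y1} miss \eqref{eq:goal} by a small power of $n$ per vertex, for two separate reasons.

The first is spectral.
The graph $G$ comes from the random algebraic method of Bukh \cite{Bu} and Bukh and Conlon \cite{BC}, in the symmetric form used by Chen, Liu, Yang and Ye \cite{CLYY} and in \cite{Y1}.
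Excluding a fixed graph requires polynomials of bounded degree.
Edge independence then controls only a bounded number $2h$ of trace moments, and these give $\|A(G)-pJ\|=O(n^{1/(2h)}\sqrt{np})$.
Theorem~\ref{thm:spectral} removes the factor $n^{1/(2h)}$.
We keep the polynomials fixed and let the field grow.
By Deligne's theorem \cite{De}, each trace moment then grows like a half-integral power of the field size.
The weak bound limits the increase of this power from one moment to the next, and integrality rounds the increase down to its optimal value.
Bombieri's degree bound \cite{Bo} allows us to pass to arbitrarily high moments.

The second reason is the cost of fingerprints.
The Kleitman--Winston algorithm \cite{KW} places most of an independent set in a container of size $O(\sqrt{n/p})$, but spends about $p^{-1}\log n$ vertices naming it.
Yang \cite[Theorem~1.2]{Y2} overcame this under the optimal spectral bound when $p\le n^{-1/2}$, and Quintero did so under assumptions on degree variance and common neighbourhoods.
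Theorem~\ref{thm:count} covers all polynomial densities, assuming the optimal spectral bound and the absence of some fixed $K_{s,s}$.
We find weights on a container by minimizing a polynomial potential, and then recover almost all of the container from $O(p^{-1}\log\log n)$ vertices.
The idea of describing a sparse set through a short sample and a score with controlled high moments appears, for projective spaces, in \cite{OA}.
Trading the length of a description against the size of the container is also the scheme of \cite[Section~4]{Y2}, which builds on work of Shangguan.

Our argument needs the second relabelling, and gives no comparable bound on the independence number of $G$ itself.
We therefore leave open the case of one forbidden colour.

\begin{question}
Is there, for each rational $\gamma>1$, a graph $H$ with $r(H,K_N)=N^{\gamma+o(1)}$?
\end{question}

\section{Rooted powers and standard tools}

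Graphs are simple and logarithms are natural.
The neighbourhood of $v$ is $\Gamma(v)$, the adjacency matrix of $G$ is $A(G)$, the all-ones matrix is $J$, and $\|\cdot\|$ is the operator norm.

Let $F$ be a graph with a set of roots $R\subsetneq V(F)$, and let $b>a\ge1$ be integers.
Following \cite{Y1}, call $(F,R)$ \emph{$(a,b)$-balanced} if each set $S$ of non-roots meets at least $b|S|/a$ edges.
The \emph{rooted power} $F^{(t)}$ is obtained by gluing $t$ otherwise disjoint copies of $F$ along $R$.
It is bipartite if $F$ is.

\begin{theorem}[Conlon et al.\ {\cite[Proposition~2.3 and equation~(4)]{Co}}]\label{thm:input}
For all integers $b>a\ge1$, some $(a,b)$-balanced rooted bipartite graph $(F,R)$ satisfies $\ex(n,F^{(t)})=O_{F,t}(n^{2-a/b})$ for every $t\ge1$.
\end{theorem}

Fix $m\ge1$, and consider polynomials $P(x,y)$ in two blocks of $b$ variables, of degree at most $m$ in each block, with $P(x,y)=P(y,x)$.
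Let $\mathcal C$ be the affine space over $\F_2$ parametrizing $a$-tuples of these polynomials.
The letter $q$ always denotes a power of two.
For $c=(P_1,\ldots,P_a)\in\mathcal C(\F_q)$, the graph $G_{c,q}$ has vertex set $\F_q^b$, and distinct $x,y$ are adjacent if $P_1(x,y)=\cdots=P_a(x,y)=0$.

\begin{proposition}[Yang {\cite[Lemma~3.1 and Proposition~4.4]{Y1}}]\label{prop:yang}
The graphs $G_{c,q}$ have the following properties.
\begin{enumerate}[(i)]
\item If $c$ is uniform in $\mathcal C(\F_q)$, the edge indicators have mean $q^{-a}$ and are $(m+1)$-wise independent.
\item If $(F,R)$ is $(a,b)$-balanced and $m\ge(b|R|+1)e(F)-1$, there are an integer $t$ and a nonzero polynomial $\Delta\in\F_2[\mathcal C]$, both independent of $q$, such that $G_{c,q}$ is $F^{(t)}$-free whenever $\Delta(c)\ne0$.
\end{enumerate}
\end{proposition}

The next lemma is the first-moment bound for $k$ random relabellings.

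\begin{lemma}[Alon--R\"odl {\cite[Lemma~3.1]{AR}}]\label{lem:relabel}
If an $H$-free graph $G$ on $n$ vertices has $I_N(G)^k<\binom nN^{k-1}$, then $r_k(H;K_N)>n$.
\end{lemma}

For the upper bound we follow \cite[Lemma~3.3]{AR}, keeping track of $k$.

\begin{lemma}\label{lem:upper}
Let $\gamma>1$ and $C_0\ge1$, and suppose that $\ex(n,H)\le C_0n^{2-1/\gamma}$ for all $n$.
Then $r_k(H;K_N)=O_{\gamma,C_0}((kN/\log N)^\gamma)$ uniformly in $k\ge1$ and $N\ge2$.
\end{lemma}

\begin{proof}
By a theorem of Alon, Krivelevich and Sudakov \cite{AKS}, a graph of maximum degree at most $D$ whose neighbourhoods each span at most $D^2/y$ edges, where $2\le y\le D$, has chromatic number $O(D/\log y)$.
Consider a union of $k$ $H$-free graphs on $n=(kx)^\gamma$ vertices with no independent $N$-set.
We may assume that $x$ exceeds a large constant.
The union has at most $C_0n^2/x$ edges, so at least $n/2$ vertices have degree at most $D=\lceil4C_0n/x\rceil$.
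The neighbourhood of each such vertex spans at most $C_0kD^{2-1/\gamma}\le D^2/y$ edges, where $y=x^{1-1/\gamma}/C_0$.
Hence $N=\Omega(nD^{-1}\log y)=\Omega(x\log x)$, and so $x=O(N/\log N)$.
\end{proof}

\section{Frobenius weights and optimal spectral mixing}

\begin{theorem}[Optimal mixing]\label{thm:spectral}
Fix $b>a\ge1$ and $m\ge4b+1$.
There are a nonempty Zariski open set $\mathcal U\subseteq\mathcal C$, a power $q_0$ of two and a constant $K$ such that
$$\|A(G_{c,q})-q^{-a}J\|\le Kq^{(b-a)/2}$$
for every power $q$ of $q_0$ and every $c\in\mathcal U(\F_q)$.
\end{theorem}

It is convenient to keep the diagonal in this section.
Let $\widehat A_{c,q}$ be the zero-one matrix recording all pairs $x,y\in\F_q^b$, equal or not, at which $P_1,\ldots,P_a$ vanish, and put
$$B_{c,q}=\widehat A_{c,q}-q^{-a}J,\qquad \tau_h(c,q)=\tr\bigl(B_{c,q}^{2h}\bigr)>0.$$
For $E\subseteq\mathbb Z/2h\mathbb Z$, let $V_{E,c}\subseteq(\mathbb A^b)^{2h}$ be defined by the equations $P_j(x_i,x_{i+1})=0$ for $i\in E$ and $1\le j\le a$.
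Expanding the trace gives
\begin{equation}\label{eq:expand}
\tau_h(c,q)=\sum_E(-1)^{|E|}q^{-a(2h-|E|)}\,|V_{E,c}(\F_q)|.
\end{equation}

\subsection{One moment over all extensions}

We begin with the usual closed-walk estimate, as in \cite[Theorem~3.3]{Y1}.

\begin{lemma}\label{lem:mean}
If $m\ge2h-1$, the mean of $\tau_h(c,q)$ over $c\in\mathcal C(\F_q)$ is $O_h(q^{b+h(b-a)})$.
\end{lemma}

\begin{proof}
Put $n=q^b$ and $p=q^{-a}$, and let $B_0$ be the off-diagonal part of $B_{c,q}$.
Expand $\E\tr(B_0^{2h})$ over closed walks.
By Proposition~\ref{prop:yang}(i), a walk contributes zero if it uses some edge exactly once.
Any other walk has $j\le h$ distinct edges and at most $j+1$ vertices, and contributes at most $p^j$.
Thus $\E\tr(B_0^{2h})=O_h(n(np)^h)$.
Restoring the diagonal moves each eigenvalue by at most one, so $\tau_h(c,q)\le4^h(\tr(B_0^{2h})+n)$.
\end{proof}

We need this bound for one tuple $c$ over all extensions of its field of definition.
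The passage from moments to pointwise bounds on an open set is a known principle; see Xu \cite{Xu}.
We prove the form that we use.

\begin{lemma}[Generic values]\label{lem:generic}
Let $\pi_i:X_i\to\mathcal C$ be finitely many morphisms of affine schemes of finite type over $\F_2$.
There are a nonempty open set $\mathcal U\subseteq\mathcal C$, a power $q_0$ of two and a constant $C$ with the following property.
If $q$ is a power of $q_0$ and $\tau$ is any complex linear combination of the functions $c\mapsto|\pi_i^{-1}(c)(\F_q)|$, then
$$\max_{c\in\mathcal U(\F_q)}|\tau(c)|\le Cq^{-\dim\mathcal C}\sum_{c\in\mathcal U(\F_q)}|\tau(c)|.$$
\end{lemma}

\begin{proof}
Put $D=\dim\mathcal C$, fix an odd prime $\ell$, and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$.
By the Grothendieck trace formula, the fibre counts are alternating sums of the trace functions of the sheaves $R^j\pi_{i!}\overline{\mathbb Q}_\ell$.
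These sheaves are constructible and have finite filtrations with pure quotients \cite[Th\'eor\`eme~3.3.1]{De}.
Choose $\mathcal U$ so that all the quotients are lisse on it.
After a finite extension $\F_{q_0}$ of the ground field, their irreducible constituents are geometrically irreducible.
A geometrically constant twist of rank one gives each constituent weight zero, and geometrically isomorphic constituents differ by such a twist.
Over a given field, twisting only multiplies the trace function by a scalar.

We thus obtain a fixed finite list of lisse sheaves $\mathcal G_i$ on $\mathcal U_{\F_{q_0}}$, pure of weight zero, geometrically irreducible and pairwise geometrically non-isomorphic, such that every $\tau$ in the statement equals $\sum_i\beta_it_i$ on $\mathcal U(\F_q)$.
Here $\beta_i\in\mathbb C$, and $t_i$ is the trace function of $\mathcal G_i$, so $|t_i|\le\operatorname{rank}\mathcal G_i$.
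The function $t_i\overline{t_j}$ is the trace function of $\mathcal G_i\otimes\mathcal G_j^\vee$.
By Schur's lemma, $H_c^{2D}$ of this sheaf is $\overline{\mathbb Q}_\ell(-D)$ if $i=j$ and zero otherwise.
Its other compactly supported cohomology groups have weights at most $2D-1$, by the same theorem of Deligne.
Therefore
$$q^{-D}\sum_{c\in\mathcal U(\F_q)}t_i(c)\overline{t_j(c)}=\delta_{ij}+O(q^{-1/2}).$$
Choose $j$ with $|\beta_j|$ largest.
Pairing $\tau$ with $t_j$ gives $(1-O(q^{-1/2}))|\beta_j|=O(q^{-D}\sum_c|\tau(c)|)$, while $\max|\tau|=O(|\beta_j|)$.
Replacing $q_0$ by a large power of itself completes the proof.
\end{proof}

\subsection{From one moment to all moments}

We use two facts about an affine scheme $V\subseteq\mathbb A^u$ over $\F_q$ defined by at most $v$ equations of degree at most $2m$.
Its zeta function is rational, with at most $C_m^{u+v}$ zeros and poles counted with multiplicity, where $C_m$ depends only on $m$ (Bombieri \cite{Bo}).
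Each reciprocal zero or pole has absolute value $q^{w/2}$ for some integer $w$ (Deligne \cite[Corollaire~3.3.4]{De}).

\begin{lemma}[Rounding the exponent]\label{lem:round}
Let $c\in\mathcal C(\F_q)$, and suppose that
$$\limsup_{e\to\infty}\|B_{c,q^e}\|^{1/e}<q^{(b-a)/2+1/4}.$$
Then $\|B_{c,q}\|\le K_0q^{(b-a)/2}$, where $K_0=2C_m^{a+b}$.
\end{lemma}

\begin{proof}
Let $h\ge1$ be arbitrary.
Applying the two facts to the $2^{2h}$ terms of \eqref{eq:expand}, and collecting equal bases, gives
$$\tau_h(c,q^e)=\sum_{\alpha\in\Omega_h}n_\alpha\alpha^e\quad(e\ge1),\qquad\sum_{\alpha\in\Omega_h}|n_\alpha|\le K_0^{2h}.$$
Here the $n_\alpha$ are nonzero integers, and $\Omega_h$ is a nonempty finite set of complex numbers whose absolute values are integral powers of $\sqrt q$.
Let $q^{w_h/2}$ be the largest of these absolute values.
The generating function $\sum_e\tau_h(c,q^e)z^e$ has a pole at each $1/\alpha$, so
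$$\limsup_{e\to\infty}\tau_h(c,q^e)^{1/e}=q^{w_h/2}.$$

Since $B_{c,q^e}$ is real symmetric, $\tau_{h+1}(c,q^e)\le\|B_{c,q^e}\|^2\,\tau_h(c,q^e)$.
The hypothesis therefore gives $w_{h+1}<w_h+2(b-a)+1$.
Both sides are integers, and hence $w_{h+1}\le w_h+2(b-a)$.
Taking $e=1$, we obtain
$$\|B_{c,q}\|^{2h}\le\tau_h(c,q)\le K_0^{2h}q^{w_1/2+(h-1)(b-a)}.$$
Now take $2h$-th roots and let $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Put $h=2b+1$, so that $m\ge2h-1$.
Apply Lemma~\ref{lem:generic} to the families $V_{E,c}$ for this $h$, obtaining $\mathcal U$ and $q_0$.
Let $q$ be a power of $q_0$ and let $c\in\mathcal U(\F_q)$.
Then $c\in\mathcal U(\F_{q^e})$ for every $e$.
As $\tau_h$ is positive, \eqref{eq:expand} and Lemmas~\ref{lem:mean} and~\ref{lem:generic} give
$$\|B_{c,q^e}\|^{2h}\le\tau_h(c,q^e)=O\bigl(q^{e(b+h(b-a))}\bigr)$$
uniformly in $e$.
Since $b/(2h)<1/4$, Lemma~\ref{lem:round} applies.
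Deleting the loops changes the norm by at most one, so we may take $K=K_0+1$.
\end{proof}

\section{Independent sets in \texorpdfstring{$K_{s,s}$}{K(s,s)}-free expanders}

\begin{theorem}[Independent-set count]\label{thm:count}
Fix an integer $s\ge2$ and reals $K\ge1$ and $0<\delta<1$.
There is $C\ge1$ such that the following holds for large $n$.
Let $G$ be a $K_{s,s}$-free graph on $n$ vertices, and suppose that
\begin{equation}\label{eq:expander}
n^{\delta-1}\le p\le1,\qquad\|A(G)-pJ\|\le K\sqrt{np}.
\end{equation}
Then every integer $N\ge Cp^{-1}\log n$ satisfies
$$I_N(G)\le(\log n)^{Cp^{-1}\log n}\,\frac{\bigl(4K\sqrt{n/p}\bigr)^N}{N!}.$$
\end{theorem}

Throughout this section $G$ is as in the theorem, $V=V(G)$, and
$$A=A(G),\qquad B=A-pJ,\qquad d=np,\qquad M=\frac n{\sqrt d}=\frac{\sqrt d}p,\qquad f=\lceil9p^{-1}\log n\rceil.$$
For $x\in\mathbb R^V$ and $y>0$, the spectral bound implies
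\begin{equation}\label{eq:cheb}
|\{v:|(Bx)(v)|\ge y\}|\le K^2d\,\|x\|_2^2/y^2.
\end{equation}
Call a vertex $v$ \emph{light} for a nonempty set $X$ if $|\Gamma(v)\cap X|\le p|X|/8$.
Taking $x=\one_X$ in \eqref{eq:cheb} gives
\begin{equation}\label{eq:light}
|\{v:v\text{ is light for }X\}|\le2K^2M^2/|X|.
\end{equation}

\subsection{Containers}

We use the following form of the Kleitman--Winston algorithm \cite{KW}.

\begin{lemma}\label{lem:KW}
Each independent set $I$ can be assigned a fingerprint $T(I)\subseteq I$ and a container $U(I)\subseteq V$ so that the following hold.
\begin{enumerate}[(i)]
\item We have $|T(I)|\le f$ and $I\subseteq T(I)\cup U(I)$. If $T(I)\subseteq I'\subseteq I$, then $U(I')=U(I)$.
\item Every vertex of a container $U$ is light for $U$, and $|U|\le2KM$.
\item For each integer $j\ge1$, there is a family of at most $(n+1)^j$ sets, each of size at most $\max\{ne^{-pj/8},2KM\}$, such that every container lies in one of them.
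\end{enumerate}
\end{lemma}

\begin{proof}
Order $V$ and start with $X=V$.
While some vertex of $X$ is not light for $X$, take the first such vertex $v$ and remove it from $X$.
If $v\in I$, also select $v$ and remove $\Gamma(v)$ from $X$.
Let $T(I)$ consist of the selected vertices, and let $U(I)$ be the final $X$.
Each selection multiplies $|X|$ by less than $1-p/8$, and the run is unchanged if unselected vertices are dropped from $I$.
This gives (i), and (ii) follows from \eqref{eq:light}.
For (iii), take $X$ just after the $j$-th selection, or the final $X$ if there are fewer selections.
This set is determined by the at most $j$ vertices selected so far.
\end{proof}

The main step is to approximate containers by sets with much shorter descriptions.

\begin{proposition}[Short descriptions]\label{prop:short}
There is $C_1=C_1(s)\ge1$ such that, for large $n$ and every $L\ge\log n$, some family $\mathcal W_L$ of at most $L^{C_1f}$ vertex sets has the following properties.
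Every member has size at most $L^{C_1}M$, and every container $U$ satisfies $|U\setminus W|\le M/L$ for some $W\in\mathcal W_L$.
\end{proposition}

Put $r=2s+1$.
We choose $\Lambda$ large in terms of $s$, then $\varepsilon>0$ small in terms of $s$ and $\Lambda$, and finally $n$ large.
If $L>d^\varepsilon$, the family $\{V\}$ works once $C_1\ge1/(2\varepsilon)$.
The empty set serves all containers of size at most $M/L$.
In the next two subsections we therefore assume
$$\log n\le L\le d^\varepsilon,\qquad|U|>M/L,$$
and put $\sigma=\sqrt d/L^2$.
In the notation $L^{O(1)}$ the implied constant depends only on $s$, and in particular not on $\Lambda$.
Constant factors are absorbed into powers of $L$, and powers of vectors are taken coordinatewise.

\subsection{A weighting which detects a container}

\begin{lemma}\label{lem:weights}
There are a set $Y$, from a family of $L^{O(\Lambda f)}$ sets not depending on $U$, and weights $\omega:V\to[0,4L/\sqrt d]$ with sum $1/p$, such that the vectors
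$$\psi=\one-A\omega=-B\omega,\qquad g=\one_Y\psi^r$$
satisfy
\begin{equation}\label{eq:weights}
|Y|\le L^{-\Lambda}n,\qquad(A\omega)(w)\le L^3\quad(w\in Y),\qquad\|\psi\|_2^2\le L^2M.
\end{equation}
Moreover, $(Bg)(u)\le-6\sigma$ for all but at most $M/(4L)$ vertices $u\in U$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:KW}(iii) with $j=\lceil8\Lambda p^{-1}\log L\rceil$ gives a set $Y_0\supseteq U$ of size at most $L^{-\Lambda}n$, because $2KM=2Kn/\sqrt d\le L^{-\Lambda}n$.
Draw $\ell=\lceil1/p\rceil$ vertices independently and uniformly from $U$.
A vertex with more than $2p|U|\log n$ neighbours in $U$ is adjacent to none of them with probability at most $n^{-2}$.
We can therefore fix a draw whose neighbourhoods cover all such vertices.
Delete these neighbourhoods from $Y_0$ to obtain $Y$.
There are at most $(n+1)^{j+\ell}=L^{O(\Lambda f)}$ possible sets $Y$.
The drawn vertices are light for $U$, so $|U\setminus Y|\le\ell p|U|/8\le|U|/4$.

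Let $\mathcal P$ be the set of weightings supported on $U$, with values in $[0,4L/\sqrt d]$ and sum $1/p$.
It is compact, and it contains the uniform weighting since $|U|>M/L$.
Every $\omega\in\mathcal P$ satisfies \eqref{eq:weights}, because for $w\in Y$ we have
$$(A\omega)(w)\le\frac{4L}{\sqrt d}\cdot2p|U|\log n\le16KL^2,\qquad\|B\omega\|_2^2\le K^2d\cdot\frac{4L}{p\sqrt d}=4K^2LM.$$
Choose $\omega\in\mathcal P$ minimizing
$$\Phi(\omega)=\sum_{w\in Y}\bigl(1-(A\omega)(w)\bigr)^{r+1}.$$
By Lemma~\ref{lem:KW}(ii), $\sum_{w\in U}(A\omega)(w)=\sum_u\omega(u)|\Gamma(u)\cap U|\le|U|/8$.
Hence $\psi$ has mean at least $5/6$ on $U\cap Y$.
As $r+1$ is even, convexity gives $\Phi(\omega)\ge\frac34(5/6)^{r+1}|U|\ge6M/L^2$.

At most $M/(4L)$ vertices have weight exactly $4L/\sqrt d$.
If $u$ is any other vertex of $U$, then $(1-\theta)\omega+\theta p^{-1}\one_{\{u\}}\in\mathcal P$ for small $\theta>0$.
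The derivative of $\Phi$ along this segment at $\theta=0$ is
$$(r+1)\sum_{w\in Y}\psi(w)^r\bigl(-p^{-1}B_{uw}-\psi(w)\bigr)=-(r+1)\bigl(p^{-1}(Bg)(u)+\Phi(\omega)\bigr).$$
It is nonnegative by minimality, so $(Bg)(u)\le-p\Phi(\omega)\le-6\sigma$.
\end{proof}

\subsection{Replacing the weighting by a sample}

Let $Z$ contain each vertex $u$ independently with probability $\omega(u)$.
For $w\in Y$, let $\Pi_w(x)$ be the multilinear part of
$$\Bigl(1-\sum_{u\in\Gamma(w)}x_u\Bigr)^r,$$
obtained by discarding all monomials with a repeated variable.
Set $\widetilde g(w)=\Pi_w(\one_Z)$ for $w\in Y$, and $\widetilde g(w)=0$ otherwise.
The vector $\widetilde g$ depends only on $Y$ and $Z$.
We show that $B\widetilde g$ can be used in place of $Bg$.

For $S\subseteq V$ put $\eta_S=\prod_{u\in S}(\one_Z(u)-\omega(u))$.
These random variables are pairwise orthogonal, and $\E\eta_S^2\le\prod_{u\in S}\omega(u)$.
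Taylor expansion at $\omega$ gives
$$\widetilde g(w)=\sum_{|S|\le r}c_S(w)\eta_S,$$
where $c_S(w)=0$ unless $w\in Y$ and $S\subseteq\Gamma(w)$.
In that case, with $i=|S|$, the coefficient $c_S(w)$ is $(-1)^ir!/(r-i)!$ times the value at $\omega$ of the multilinear part of $(1-\sum_{u\in\Gamma(w)\setminus S}x_u)^{r-i}$.
This value differs from $\psi(w)^{r-i}$ only by terms which repeat a vertex or use a vertex of $S$.
By \eqref{eq:weights}, these terms have total absolute value at most $L^{O(1)}\|\omega\|_\infty$, so
\begin{equation}\label{eq:coeff}
\Bigl|c_S(w)-\frac{(-1)^ir!}{(r-i)!}\psi(w)^{r-i}\Bigr|\le L^{O(1)}d^{-1/2}.
\end{equation}
Since $|\psi|\le L^3$ on $Y$, it follows that $|c_S(w)|\le L^{O(1)}$ always, and that
\begin{equation}\label{eq:beta}
|c_S(w)|\le L^{O(1)}\beta(w)\quad\text{if }|S|<s,\qquad\text{where }\beta=\one_Y(\psi^2+d^{-1/2}).
\end{equation}
By \eqref{eq:weights}, we have $\|\beta\|_1\le2L^2M$ and $\|\beta\|_\infty\le2L^6$, so $\|\beta\|_2^2\le4L^8M$.
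Split
$$\widetilde g=g+g_0+g_1+g_2,\qquad g_0=c_\varnothing-g,\quad g_1=\sum_{1\le|S|<s}c_S\eta_S,\quad g_2=\sum_{s\le|S|\le r}c_S\eta_S.$$
Orthogonality, \eqref{eq:weights} and \eqref{eq:beta} give
\begin{equation}\label{eq:norms}
\|g\|_2^2\le L^{O(1)}M,\qquad\E\|g_1\|_2^2\le L^{O(1)}\sum_{w\in Y}\beta(w)^2\sum_{i=1}^{s-1}(A\omega)(w)^i\le L^{O(1)}M.
\end{equation}

Call $v\in V$ \emph{typical} if
\begin{equation}\label{eq:typical}
\sum_{w\in Y}|B_{vw}|\le3L^{-\Lambda}d,\qquad\sum_w|B_{vw}|\beta(w)\le2L^5\sqrt d.
\end{equation}
This notion does not involve $Z$.
Since $|B_{vw}|\le B_{vw}+2p$, an atypical vertex has $(B\one_Y)(v)\ge L^{-\Lambda}d$ or $(B\beta)(v)\ge L^5\sqrt d$.
By \eqref{eq:cheb}, the number of atypical vertices is therefore at most
\begin{equation}\label{eq:atypical}
K^2L^\Lambda M/\sqrt d+4K^2M/L^2\le M/(4L).
\end{equation}

\begin{lemma}[Sampling errors]\label{lem:errors}
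Every typical vertex $v$ satisfies
$$|(Bg_0)(v)|\le\sigma,\qquad\Pr\bigl(|(Bg_1)(v)|>\sigma\bigr)\le L^{-2},\qquad\Pr\bigl(|(Bg_2)(v)|>\sigma\bigr)\le n^{-2}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:coeff} and \eqref{eq:typical}, $|(Bg_0)(v)|\le L^{O(1)-\Lambda}\sqrt d\le\sigma$.
For the other two bounds put $a_S=(Bc_S)(v)$.

\emph{Terms of low degree.}
Let $\alpha(w)=|B_{vw}|\beta(w)$, so that $\|\alpha\|_1\le2L^5\sqrt d$ and $\|\alpha\|_\infty\le2L^6$.
Write $\omega(X)$ for the total weight of a set $X$.
By \eqref{eq:beta} and the bound $\omega(\Gamma(w))\le L^3$ on $Y$,
\begin{equation}\label{eq:variance}
\begin{aligned}
\E\bigl[(Bg_1)(v)^2\bigr]&\le\sum_{1\le|S|<s}a_S^2\prod_{u\in S}\omega(u)
\le L^{O(1)}\sum_{w,w'}\alpha(w)\alpha(w')\sum_{i=1}^{s-1}\omega\bigl(\Gamma(w)\cap\Gamma(w')\bigr)^i\\
&\le L^{O(1)}\sum_u\omega(u)\,(A\alpha)(u)^2.
\end{aligned}
\end{equation}
We claim that fewer than $j=\lceil L^{\Lambda+6}\rceil$ vertices $u$ have $(A\alpha)(u)>L^{-\Lambda}\sqrt d$.
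Suppose that $X$ is a set of $j$ such vertices.
As $G$ is $K_{s,s}$-free, at most $sj^s$ vertices have $s$ or more neighbours in $X$.
For small $\varepsilon$ this gives
$$L^6\sqrt d<\sum_w\alpha(w)|\Gamma(w)\cap X|\le s\|\alpha\|_1+sj^{s+1}\|\alpha\|_\infty\le3sL^5\sqrt d,$$
a contradiction.
We also have $\sum_u\omega(u)(A\alpha)(u)=\langle\alpha,A\omega\rangle\le2L^8\sqrt d$ and $\|A\alpha\|_\infty\le\|\alpha\|_1$.
Consequently
$$\sum_u\omega(u)\,(A\alpha)(u)^2\le2L^{8-\Lambda}d+j\cdot\frac{4L}{\sqrt d}\cdot4L^{10}d\le3L^{8-\Lambda}d.$$
The right side of \eqref{eq:variance} is thus at most $\sigma^2/L^2$ for large $\Lambda$, and Markov's inequality gives the second assertion.

\emph{Terms of high degree.}
Put $h=\lceil\log n\rceil\le2L$.
Let $Z'$ be an independent copy of $Z$, and set $\zeta=\one_Z-\one_{Z'}$ and $D=Z\triangle Z'$.
Then $\eta_S=\E[\prod_{u\in S}\zeta(u)\mid Z]$.
Given $D$, the values of $\zeta$ on $D$ are independent uniform signs, and its other values are zero.
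Bonami's inequality \cite{Bn} states that a polynomial $\xi$ of degree at most $r$ in independent uniform signs has $\E\xi^{2h}\le(2h-1)^{rh}(\E\xi^2)^h$.
Using Jensen's inequality and then Bonami's, we get
\begin{equation}\label{eq:bonami}
\E\bigl[(Bg_2)(v)^{2h}\bigr]\le(2h)^{rh}\,\E\,\Sigma^h,\qquad\Sigma=\sum_{S\subseteq D,\ s\le|S|\le r}a_S^2.
\end{equation}
A set of at least $s$ vertices has fewer than $s$ common neighbours.
Each sum $a_S=\sum_wB_{vw}c_S(w)$ occurring here therefore has fewer than $s$ nonzero terms.
By Cauchy--Schwarz and $|B_{vw}|\le1$,
$$\Sigma\le L^{O(1)}\sum_{w\in Y}|B_{vw}|\,|\Gamma(w)\cap D|^r.$$
If $\xi$ is a sum of independent Bernoulli variables and has mean $\mu$, then $\E\xi^i\le\mu\,\E(1+\xi)^{i-1}$, and so $\E\xi^i\le(\mu+i)^i$ by induction.
Apply this to $\xi=|\Gamma(w)\cap D|$, with $\mu\le2L^3$ and $i=rh$.
Minkowski's inequality and \eqref{eq:typical} then give $(\E\,\Sigma^h)^{1/h}\le L^{O(1)-\Lambda}d$.
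For large $\Lambda$, the moment in \eqref{eq:bonami} is thus at most $(\sigma/e)^{2h}$, and the required probability is at most $e^{-2h}\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
By Markov's inequality, \eqref{eq:norms} and Lemma~\ref{lem:errors}, the following hold together with probability at least $1/2-1/n-8K/L>0$:
\begin{enumerate}[(i)]
\item $|Z|\le4/p$ and $\|g_1\|_2^2\le L^{O(1)}M$;
\item $|(Bg_2)(v)|\le\sigma$ for every typical $v$;
\item at most $M/(4L)$ typical vertices $u\in U$ have $|(Bg_1)(u)|>\sigma$.
\end{enumerate}
Fix such a $Z$, and put $W=\{v:(B\widetilde g)(v)\le-3\sigma\}$.
A vertex of $U\setminus W$ is atypical, exceptional in Lemma~\ref{lem:weights}, or counted in (iii).
Hence $|U\setminus W|\le3M/(4L)$.
Every typical $v\in W$ has $(B(g+g_1))(v)\le-\sigma$, so \eqref{eq:cheb}, \eqref{eq:norms} and \eqref{eq:atypical} give $|W|\le L^{O(1)}M$.
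Finally, $W$ is determined by $Y$ and $Z$, for which there are at most $L^{O(\Lambda f)}(n+1)^{4/p}=L^{O(\Lambda f)}$ choices.
Let $\mathcal W_L$ consist of the empty set and the sets $W$ so obtained.
\end{proof}

\subsection{Counting by levels}

Put $C_2=2C_1+1$.

\begin{lemma}\label{lem:cores}
For $L\ge\log n$, at most $L^{C_2f}M^{3f}/(3f)!$ independent $3f$-sets have $2f$ or more vertices in some member of $\mathcal W_L$.
\end{lemma}

\begin{proof}
Fix $W\in\mathcal W_L$.
As in \cite[Theorem~2.1]{AR}, we expose vertices one at a time, counting independent sequences $v_1,\ldots,v_{3f}$ whose first $2f$ terms lie in $W$.
Let $X_i$ be the set of vertices with no neighbour among $v_1,\ldots,v_i$, and fix the value $x=|X_{2f}|\in\{1,\ldots,n\}$.
If $v_i$ is not light for $X_{i-1}$, then $|X_i|<(1-p/8)|X_{i-1}|$.
Hence $v_i$ is light for $X_{i-1}$ for at least $f$ indices $i\le2f$.
There are at most $4^f$ ways to specify $f$ such indices.
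By \eqref{eq:light}, each of them allows at most $2K^2M^2/x$ choices.
The other $f$ indices up to $2f$ allow at most $|W|$ choices each, and the last $f$ vertices lie in $X_{2f}$.
Summing over $x$ gives at most $n(8K^2M^2|W|)^f$ sequences.

Each relevant set has at least $(2f)!\,f!\ge8^{-f}(3f)!$ orderings of this kind.
The lemma follows on summing over $W$, since $n\le e^f$ and $L\ge64eK^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $C$ large enough that $N\ge8C_2f$, and put $L_i=(\log n)^{2^i}$ for $i\ge0$.
The \emph{level} of an independent $N$-set $I$ is the least $i$ such that $|I\cap W|\ge2f$ for some $W\in\mathcal W_{L_i}$.
It exists, because some member of $\mathcal W_{L_i}$ contains $U(I)$ once $L_i>M$.

Suppose that $I$ has level $i$, as witnessed by $W$.
Choose a $3f$-set $I'\subseteq I$ containing $T(I)$ and at least $2f$ vertices of $W$.
Lemma~\ref{lem:cores} bounds the number of possibilities for $I'$.
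By Lemma~\ref{lem:KW}, $I'$ determines $U=U(I)$, and $I\setminus I'\subseteq U$.
Writing $N'=N-3f$, we see that $I'$ has at most $(2KM)^{N'}/N'!$ completions.

If $i\ge1$ we can do better.
For each $U$, fix $W'\in\mathcal W_{L_{i-1}}$ with $|U\setminus W'|\le M/L_{i-1}=ML_i^{-1/2}$.
Minimality of the level gives $|I\cap W'|<2f$, so at least $N-5f\ge N/2$ vertices of $I\setminus I'$ lie in $U\setminus W'$.
Specifying their positions in an ordering of $I\setminus I'$, we find at most $2^NL_i^{-N/4}(2KM)^{N'}/N'!$ completions.
Altogether,
$$I_N(G)\le\frac{(2KM)^N}{(3f)!\,N'!}\Bigl(L_0^{C_2f}+\sum_{i\ge1}2^NL_i^{C_2f-N/4}\Bigr)\le\frac{(4KM)^N}{N!}\bigl((\log n)^{C_2f}+1\bigr).$$
In the last step we used $\binom N{3f}\le2^N$ and $\sum_{i\ge1}(2L_i^{-1/8})^N\le1$.
Since $M=\sqrt{n/p}$, this is the stated bound for large $C$.
\end{proof}

\section{Rational Ramsey exponents for two or more colours}

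We first convert a single $H$-free expander into a lower bound for every number of colours.

\begin{proposition}\label{prop:transfer}
Fix a bipartite graph $H$, $K\ge1$ and $0<\delta<1$.
There is $C_3$ such that the following holds for large $n$.
If some $H$-free graph $G$ on $n$ vertices satisfies \eqref{eq:expander}, then
$$r_k(H;K_N)>n\qquad\text{whenever }k\ge2\text{ and }N\ge C_3\Bigl(1+\frac{\log n}{kp}\Bigr).$$
\end{proposition}

\begin{proof}
The graph $G$ is $K_{s,s}$-free for $s=|V(H)|+1$.
Take $C$ from Theorem~\ref{thm:count} and put $N_1=\lceil3Cp^{-1}\log n\rceil\le n$.
Using $N_1!\ge(N_1/e)^{N_1}$ and $\binom n{N_1}\ge(n/N_1)^{N_1}$, we obtain
$$\frac{I_{N_1}(G)^2}{\binom n{N_1}}\le\left(\frac{16e^2K^2(\log n)^{2/3}}{pN_1}\right)^{N_1}<1,$$
because $pN_1\ge\log n$.
Lemma~\ref{lem:relabel} gives $r_2(H;K_{N_1})>n$.
By monotonicity, this settles all $k$ with $2\le k\le64/\delta$.

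Now let $k>64/\delta$, and put $d=np$ and $j=\lceil4/\delta+32(\log n)/(kp)\rceil$.
Then $j\le p^{-1}\log d$, so $4j\le n$ and $\rho=e^{-pj/8}\ge d^{-1/8}$.
Let $\pi$ be the probability that independent uniform vertices $v_1,\ldots,v_{4j}$ span no edge.
These vertices can be extended to a uniform $4j$-set, so $I_{4j}(G)\le\pi\binom n{4j}$.

Define $X_i$ as in the proof of Lemma~\ref{lem:cores}.
If $|X_{2j}|>\rho n$, there are at least $j$ indices $i\le2j$ for which $|X_{i-1}|>\rho n$ and $v_i$ is light for $X_{i-1}$.
By \eqref{eq:light}, this happens at a given index with conditional probability at most $2K^2/(\rho d)\le1/(4\sqrt d)$.
Hence $\Pr(|X_{2j}|>\rho n)\le d^{-j/2}$.
If the sequence spans no edge, its last $2j$ vertices lie in $X_{2j}$, and therefore $\pi\le\rho^{2j}+d^{-j/2}$.

Put $y=pj^2/8$.
Both $y\ge1/n$ and $e^{-2y}=\rho^{2j}$ are at least $d^{-j/4}$, so $\pi\le(1+y)e^{-2y}\le e^{-y}$.
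It follows that
$$\binom n{4j}\pi^k\le\exp\bigl(4j\log n-kpj^2/8\bigr)<1,$$
and Lemma~\ref{lem:relabel} gives $r_k(H;K_{4j})>n$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $b>a\ge1$, and let $(F,R)$ be an $(a,b)$-balanced rooted bipartite graph.
There are $t_0,c_0,N_0>0$ such that
$$r_k(F^{(t)};K_N)\ge c_0\left(\frac{kN}{\log(kN)}\right)^{b/a}\qquad(t\ge t_0,\ k\ge2,\ N\ge N_0).$$
If $\ex(n,F^{(t)})=O(n^{2-a/b})$ for some fixed $t$, then also $r_k(F^{(t)};K_N)=O((kN/\log N)^{b/a})$ for that $t$, uniformly in $k$ and $N$.
\end{theorem}

\begin{proof}
Put $m=\max\{4b+1,(b|R|+1)e(F)-1\}$.
Take $t_0$ and $\Delta$ from Proposition~\ref{prop:yang}(ii), and $\mathcal U,q_0,K$ from Theorem~\ref{thm:spectral}.
The set $\mathcal U\cap\{\Delta\ne0\}$ is a nonempty open subset of an affine space, so it has an $\F_q$-point for all large $q$.
For every large power $q$ of $q_0$, we thus have an $F^{(t_0)}$-free graph satisfying \eqref{eq:expander} with
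$$n=q^b,\qquad p=q^{-a},\qquad\delta=1-a/b.$$

Let $C_3$ be given by Proposition~\ref{prop:transfer} for $H=F^{(t_0)}$, and put $\kappa=\min\{1,a/(2bC_3)\}$.
Given $k\ge2$ and $N\ge N_0$, let $q$ be the largest power of $q_0$ with $q^a\le\kappa kN/\log(kN)$.
Taking $N_0\ge2C_3$ large makes $q$ as large as required.
Since $\log n\le(b/a)\log(kN)$,
$$C_3\Bigl(1+\frac{\log n}{kp}\Bigr)\le C_3+\frac{bC_3\kappa}aN\le N.$$
Proposition~\ref{prop:transfer} and the maximality of $q$ now give
$$r_k(F^{(t_0)};K_N)>q^b\ge q_0^{-b}\left(\frac{\kappa kN}{\log(kN)}\right)^{b/a}.$$
The same bound holds for $t\ge t_0$, as $F^{(t_0)}\subseteq F^{(t)}$.
The last assertion is Lemma~\ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose integers $b>a\ge1$ with $\gamma=b/a$, and take $(F,R)$ from Theorem~\ref{thm:input}.
Both parts of Theorem~\ref{thm:general} then apply to $H_\gamma=F^{(t_0)}$.
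\end{proof}

\section{A further application: theta graphs}

Let $\theta_{\ell,t}$ consist of $t$ internally disjoint paths of length $\ell$ between two vertices.
In \cite[Section~1]{Y2}, Yang singles out these graphs and asks whether, for each $\ell$, the two-colour upper bound is attained for some $t$.
The results on even cycles give this for $\ell\in\{2,3,5\}$.

\begin{corollary}
For every $\ell\ge2$ and every sufficiently large fixed $t$,
$$r(\theta_{\ell,t},\theta_{\ell,t},K_N)=\Theta_{\ell,t}\bigl((N/\log N)^{\ell/(\ell-1)}\bigr).$$
\end{corollary}

\begin{proof}
Let $F$ be a path of length $\ell$ rooted at its ends, so that $F^{(t)}=\theta_{\ell,t}$.
A nonempty set $S$ of non-roots meets at least $|S|+1\ge\ell|S|/(\ell-1)$ edges, so $F$ is $(\ell-1,\ell)$-balanced.
Faudree and Simonovits \cite{FS} proved that $\ex(n,\theta_{\ell,t})=O_{\ell,t}(n^{1+1/\ell})$.
Apply Theorem~\ref{thm:general} with $k=2$.
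\end{proof}

\end{document}
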